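\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,a4wide,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\swapnumbers

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\frF}{\mathfrak{F}}
\newcommand{\ow}{\overline{\omega}}
\newcommand{\oL}{\overline{\mathscr{L}}}
\newcommand{\oJ}{\overline{\mathscr{J}}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\oN}{\overline{\mathcal{N}}}
\newcommand{\oD}{\overline{\mathcal{D}}}
\newcommand{\oE}{\overline{\mathcal{E}}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dc}{\mathrm{d}^{\mathrm{c}}}
\newcommand{\ddc}{\dd\dc}
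\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{The height of the universal abelian variety by fiber integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.\,I.~Burgos Gil and J.~Kramer proved that the line bundle of Siegel--Jacobi forms with its invariant metric has finite energy, and they expressed its arithmetic self-intersection number through that of the Hodge bundle. We give a short proof of this theorem for every genus, weight, index, and level $N\ge 3$. Integration along the fibers shows that the energy on the universal abelian variety is an explicit multiple of the energy on the moduli space. The latter is finite by Cauchy's estimates on Siegel's fundamental domain. No estimate at the boundary of the universal abelian variety is needed.
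\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Fix integers $g\ge 1$ and $N\ge 3$. Let $\pi\colon\sB\to\sA$ be the universal principally polarized abelian scheme of dimension $g$ with full level $N$-structure over $\Z[1/N,\zeta_N]$. The relative dimensions of $\sA$ and $\sB$ over $\Z$ are
\[
n=g(g+1)/2\qquad\text{and}\qquad d=n+g.
\]
Let $\ow$ be the Hodge bundle on $\sA$ with the Faltings metric, and let $\oL$ be the rigidified symmetric line bundle on $\sB$ attached to twice the polarization, with its invariant metric. We write tensor products additively. For integers $k,m\ge 0$, the line bundle of Siegel--Jacobi forms of weight $k$ and index $m$ is
\[
\oJ_{k,m}=k\,\pi^{*}\ow+m\,\oL .
\]

Both metrics degenerate at the boundary. The singularities of $\ow$ are mild, by results of D.~Mumford~\cite{Mu} and G.~Faltings~\cite{Fa}, and fall within the arithmetic intersection theory of~\cite{BKK1}. Those of $\oL$ do not, see~\cite{BKK2}. The geometric degree of $\oJ_{k,m}$ can nevertheless be defined by means of b-divisors, and it was computed in~\cite{BBHJ}. On the arithmetic side, the theory of adelic line bundles of X.~Yuan and S.\,W.~Zhang~\cite{YZ} provides intersection numbers for $\oL$, but in general not for $\ow$.

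J.\,I.~Burgos Gil and J.~Kramer~\cite{BK} found a framework that contains both bundles. They add to the Yuan--Zhang intersection number of a nef reference metric the relative energy of T.~Darvas, E.~Di Nezza, and C.\,H.~Lu~\cite{DDL}. This construction has since been carried over to adelic curves in~\cite{CG} and studied for toric varieties in~\cite{Pe}.

\subsection{Main results}
We give a new proof of the main theorem of~\cite{BK}. It says that $\oJ_{k,m}$ has finite energy (Theorem~\ref{thm:finite}) and that
\begin{equation}\label{eq:main}
\oJ_{k,m}^{\,d+1}=\kappa\cdot\ow^{\,n+1},\qquad\text{where}\quad
\kappa=\frac{(d+1)!}{(n+1)!}\,k^{n+1}m^{g}\,2^{g}
\end{equation}
(Theorem~\ref{thm:formula}).

The hard part in~\cite[\S\S~5.6--5.7]{BK} is the finiteness. It is proved there in the charts of a suitably subdivided toroidal compactification of $\sB(\C)$. The minors of the curvature of $\oL$ are estimated and then balanced against Mumford's estimates for $\ow$.

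Our starting point is that the reference metric and the invariant metric differ by a function pulled back from $\sA(\C)$. The curvature of $\oL$ is semipositive of rank $g$, so it can be integrated out along the compact fibers before anything is estimated. The energy on $\sB(\C)$ then becomes \emph{exactly} $\kappa$ times the energy on $\sA(\C)$. On the base, the function in question tends to $-\infty$ at the boundary, so its truncations are constant outside compact sets. Cauchy's estimates, Stokes' theorem, and dominated convergence finish the argument.

In this way we dispense with toroidal charts, with Mumford's theorem, and with the finite energy criterion of Darvas--Di Nezza--Lu used in~\cite{BK}. Since the energy is computed exactly, we also need no multilinearity or functoriality of the generalized intersection product. Our inputs are classical facts on Siegel modular forms, the construction of $\oL$ and the projection formula from~\cite{YZ}, and integration by parts from~\cite{BEGZ}.

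Several ideas are taken from earlier work. The treatment of the reference term by multiplication by~$2$ is that of~\cite{BK}, applied here to integrable bundles only. It is also observed in~\cite{BK} that only the $g$-th power of the curvature of $\oL$ contributes. This curvature is the Betti form of N.~Mok~\cite{Mo}, and the case $h=1$ of our Lemma~\ref{lem:fiber} corresponds to the geometric degree formula of~\cite{BBHJ}. Lemma~\ref{lem:cauchy} is an elementary version of the estimates of~\cite{Mu} and~\cite{Fa}. Truncation of potentials is a standard device, see~\cite{GZ} and~\cite{BEGZ}.

\subsection{Outline}
Section~\ref{sec:review} recalls the definition of the generalized arithmetic intersection product. Section~\ref{sec:base} treats the Hodge bundle, and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:compl}, which is not needed for that proof, adds short proofs of the other two principal results of~\cite{BK}: the compatibility of the generalized product with that of~\cite{YZ}, and the non-integrability of the Hodge bundle.

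\section{Review of the generalized arithmetic intersection product}\label{sec:review}

\subsection{Adelic line bundles}
An arithmetic variety $\caU$ is a normal integral scheme, flat and quasi-projective over $\Z$, with smooth generic fiber. We denote its relative dimension by $e\ge1$ and put $U=\caU(\C)$. We use $\dc=\frac{i}{4\pi}(\bar\partial-\partial)$, so that $\ddc=\frac{i}{2\pi}\partial\bar\partial$.

Adelic line bundles on $\caU$ are limits of hermitian $\Q$-line bundles on projective models, see~\cite{YZ}. As in~\cite{BK}, we call limits of nef ones \emph{nef}, and differences of such limits \emph{integrable}. Here one may shrink $\caU$, which affects none of the intersection numbers or integrals below. The curvature of a nef adelic line bundle is a positive current on $U$ with continuous local potentials. If $v$ is a function on $U$, then $\oM(v)$ denotes $\oM$ with its archimedean metric multiplied by $\exp(-v/2)$.

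Integrable adelic line bundles have a symmetric multilinear intersection product with $e+1$ arguments \cite[\S~4.1]{YZ}. It satisfies the following projection formula \cite[Lemma~4.6.1]{YZ}. Let $p\colon\caU'\to\caU$ be a projective flat morphism of arithmetic varieties of relative dimension $s\ge0$, with generic fiber $G$. If $\oN$ on $\caU'$ and $\oM_0,\dots,\oM_e$ on $\caU$ are integrable, then
\begin{equation}\label{eq:proj}
\oN^{\,s}\cdot p^{*}\oM_0\cdots p^{*}\oM_e=\deg_{\mathcal N}(G)\;\oM_0\cdots\oM_e .
\end{equation}
For $s=0$, the factor $\deg_{\mathcal N}(G)$ is the degree of $p$.

\subsection{Relative energy}
Let $\oM_0,\dots,\oM_e$ be nef, with curvatures $\theta_0,\dots,\theta_e$. By a \emph{tuple} we mean $\bw=(w_0,\dots,w_e)$, where each $w_j$ is a locally bounded $\theta_j$-plurisubharmonic function on $U$. Bedford--Taylor theory~\cite{BT} provides the positive measures
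\[
\mu_j(\bw)=\bigwedge_{i<j}(\theta_i+\ddc w_i)\wedge\bigwedge_{i>j}\theta_i\qquad(j=0,\dots,e).
\]
The \emph{energy} of a bounded tuple $\bw$, and that of a tuple $\bv$ which is only bounded above, are
\begin{equation}\label{eq:energy}
I(\bw)=\sum_{j=0}^{e}\int_U w_j\,\mu_j(\bw),\qquad
I(\bv)=\inf\{I(\bw)\mid\bw\text{ bounded},\ \bw\ge\bv\}.
\end{equation}
If all $\theta_j$ equal $\theta$, we write $I_\theta(v)=I(v,\dots,v)$. For bounded $w$, the polynomial identity $\sum_{j=0}^{e}x^jy^{e-j}=(e+1)\int_0^1(sx+(1-s)y)^e\,\dd s$ gives
\begin{equation}\label{eq:segment}
I_\theta(w)=(e+1)\int_0^1\bigg(\int_U w\,(\theta+s\,\ddc w)^{e}\bigg)\dd s .
\end{equation}

\begin{definition}[{\cite[\S~4.1]{BK}}]\label{def:fe}
Let $\oM$ be nef with curvature $\theta$, and let $v$ be continuous on $U$. An adelic line bundle $\oM(v)$ has \emph{finite energy with respect to $\oM$}, if
\begin{enumerate}
\item $v$ is $\theta$-plurisubharmonic and bounded above,
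\item $v$ has relative full mass, that is, $\int_U(\theta+\ddc v)^e=\int_U\theta^e$,
\item $I_\theta(v)>-\infty$.
\end{enumerate}
Its \emph{generalized arithmetic self-intersection number} is then
\begin{equation}\label{eq:def}
\oM(v)^{e+1}=\oM^{\,e+1}+I_\theta(v).
\end{equation}
\end{definition}

\begin{remark}\label{rem:dictionary}
In~\cite{BK} the definition is phrased on a smooth compactification $\overline U$ of $U$. One subtracts the Green function of a large reference divisor, with curvature $\omega_0$, from the Green function of a rational section of $\oM$, and obtains an $\omega_0$-plurisubharmonic function $\varphi$. Outside a proper algebraic subset $S\supseteq\overline U\setminus U$, this function is continuous and $\omega_0+\ddc\varphi=\theta$.

Plurisubharmonic functions that are bounded above extend across $S$. Hence $w\mapsto\varphi+w$ identifies the $\theta$-plurisubharmonic functions that are bounded above (respectively, bounded) with the $\omega_0$-plurisubharmonic functions that are more singular than $\varphi$ (respectively, have its singularity type). The non-pluripolar products on $\overline U$ and the Bedford--Taylor products on $U$ agree outside $S$ and put no mass on $S$. So the two formulations are the same.

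We normalize intersection numbers as in~\cite{BK}. Other conventions put a factor $1/2$ in front of the energy in~\eqref{eq:def}. This does not affect~\eqref{eq:main}, which we prove for the two summands separately.
\end{remark}

We recall integration by parts in this setting. Let $\Theta$ be a product of $e-1$ currents of the form $\theta_i+\ddc w_i$ with $w_i$ bounded. It has finite mass and extends by zero to a closed positive current on $\overline U$ \cite[Proposition~1.6, Theorem~1.8]{BEGZ}. Let $a,b$ be bounded functions, each a difference of two quasi-plurisubharmonic functions on $\overline U$ that are locally bounded outside $S$. Then, by \cite[Theorem~1.14]{BEGZ},
\begin{equation}\label{eq:ibp}
\int_{\overline U\setminus S}a\,\ddc b\wedge\Theta=\int_{\overline U\setminus S}b\,\ddc a\wedge\Theta .
\end{equation}
By Remark~\ref{rem:dictionary}, this applies to the entries of a bounded tuple.

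\begin{lemma}\label{lem:limit}
Let $\bv$ be a tuple that is bounded above. Let $\bv_t$ be bounded tuples satisfying $\bv\le\bv_t\le\max(\bv,-c_t)$, with constants $c_t\to\infty$. Then $I(\bv_t)\to I(\bv)$ as $t\to\infty$.
\end{lemma}
\begin{proof}
For bounded $\bw$, exchanging $(\theta_j,w_j)$ and $(\theta_{j+1},w_{j+1})$ changes $I(\bw)$ by an integral of the form $\int(w_j\,\ddc w_{j+1}-w_{j+1}\,\ddc w_j)\wedge\Theta$, which vanishes by~\eqref{eq:ibp}. Thus $I$ is symmetric. It is non-decreasing in $w_e$, because no $\mu_j(\bw)$ involves $w_e$, and hence it is non-decreasing in every entry.

Any bounded tuple $\bw\ge\bv$ satisfies $\bw\ge\bv_t$ for large $t$, and then $I(\bv)\le I(\bv_t)\le I(\bw)$. Taking the infimum over $\bw$ proves the claim.
\end{proof}

\section{The energy of the Hodge bundle}\label{sec:base}

\subsection{Siegel modular forms}
We use the following classical facts, see \cite[Chapters~I and~II]{Fr} and \cite[Chapter~V]{FC}. Write the points of the Siegel upper half-space $\HH_g$ as $Z=X+iY$, and put $y_j=y_{jj}$. Siegel's fundamental domain $\frF$ is closed and meets every orbit of $\Sp(2g,\Z)$. There is a constant $c>0$ such that its points satisfy
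\begin{equation}\label{eq:red}
\begin{gathered}
|x_{ij}|\le\tfrac12,\qquad \tfrac{\sqrt3}{2}\le y_1\le\dots\le y_g,\qquad |y_{ij}|\le\tfrac12y_i\quad(i<j),\\
c^{-1}\diag(y_1,\dots,y_g)\le Y\le c\,\diag(y_1,\dots,y_g).
\end{gathered}
\end{equation}
The manifold $A=\sA(\C)$ is a finite union of copies of $\Gamma(N)\backslash\HH_g$, so it is covered by the images of finitely many translates of $\frF$.

A modular form $f$ for $\Sp(2g,\Z)$ has an absolutely convergent expansion
\[
f(Z)=\sum_{T\ge0}a(T)\exp(2\pi i\tr(TZ)).
\]
On each region $Y\ge\varepsilon 1_g$, this series is dominated termwise by $\sum|a(T)|\exp(-2\pi\varepsilon\tr T)<\infty$. In particular, $f$ is bounded there. The complex points of the minimal compactification $\sA_g^{*}$ of level one form the union of the strata $\Sp(2h,\Z)\backslash\HH_h$ for $0\le h\le g$. The restriction of $f$ to the $h$-th stratum is the form $\Phi^{g-h}f$ obtained by keeping the terms for which $T$ vanishes outside its upper left $(h\times h)$-block.

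\subsection{The two metrics}
The Faltings metric on $\omega$ is $\|f\|^2=|f|^2\det Y$. It defines an adelic line bundle $\ow$ on $\sA$, see \cite[\S~5.5]{YZ}. Its curvature
\[
\alpha=-\ddc\log\det Y
\]
is an $\Sp(2g,\R)$-invariant K\"ahler form, and $\alpha^n$ is a constant multiple of $(\det Y)^{-g-1}\,\dd X\,\dd Y$.

We take the same reference metric as~\cite{BK}. Choose $r\ge1$ such that $r\omega$ is very ample on $\sA_g^{*}$, and modular forms $f_0,\dots,f_\ell$ of weight $r$ that define a closed immersion $\sA_g^{*}\to\PP^\ell_\Z$. Let $\ow'$ be $1/r$ times the pull-back to $\sA$ of $\mathcal O(1)$ with the Fubini--Study metric. It is nef. Put
\[
F=\sum_{j=0}^{\ell}|f_j|^2,\qquad u=-\log\det Y-\frac1r\log F,\qquad\alpha'=\frac1r\,\ddc\log F\ge0 .
\]
Then $u$ is smooth and $\Sp(2g,\Z)$-invariant, $\alpha'$ is the curvature of $\ow'$, and
\[
\ow=\ow'(u),\qquad\alpha=\alpha'+\ddc u .
\]

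\begin{lemma}\label{lem:cauchy}
The following statements hold on $A$:
\begin{enumerate}
\item The function $u$ is bounded above, and the sets $\{u\ge-t\}$ are compact.
\item The integral $\int_A(1+|u|)\,\alpha^n$ is finite.
\item There is a constant $C$ such that $\alpha'\le C\alpha$ and $\dd u\wedge\dc u\le C\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
By invariance, it suffices to work on $\frF$, where $Y\ge\varepsilon1_g$ for a fixed $\varepsilon>0$. Thus $F$ is bounded above. We claim that $F$ is also bounded away from zero.

By~\eqref{eq:red}, every sequence in $\frF$ has a subsequence along which, for some $0\le h\le g$, the upper left $(h\times h)$-block of $Z$ tends to a point $Z^{*}\in\HH_h$ and $y_j\to\infty$ for all $j>h$. If $T\ge0$ does not vanish outside that block, then $t_{jj}>0$ for some $j>h$, and $\tr(TY)\ge c^{-1}t_{jj}y_j\to\infty$. By dominated convergence, $F$ tends to $\sum_j|\Phi^{g-h}f_j(Z^{*})|^2$. This is positive, since the $f_j$ have no common zero on $\sA_g^{*}(\C)$. The claim follows, and we obtain
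\begin{equation}\label{eq:u}
u=-\log\det Y+O(1)\qquad\text{on }\frF.
\end{equation}

By~\eqref{eq:red}, $\det Y$ is comparable to $y_1\cdots y_g$. It is therefore bounded away from zero on $\frF$ and has compact sublevel sets there. This proves~(i).

For~(ii), we bound $1+|u|$ by a multiple of $(\det Y)^{1/2}$. Integrating first over $X$ and over the $y_{ij}$ with $i<j$, we see that the integral over $\frF$ is at most a constant times
\[
\prod_{i=1}^{g}\int_{\sqrt3/2}^{\infty}y_i^{1/2}\,y_i^{-g-1}\,y_i^{g-i}\,\dd y_i
=\prod_{i=1}^{g}\int_{\sqrt3/2}^{\infty}y^{-i-1/2}\,\dd y<\infty .
\]

For~(iii), fix $Z=X+iY\in\frF$. The map $\tau(Z')=X+Y^{1/2}Z'Y^{1/2}$ is a holomorphic isometry of $(\HH_g,\alpha)$ with $\tau(i1_g)=Z$. It sends the fixed neighborhood $\{\im Z'>\frac12 1_g\}$ of $i1_g$ into $\{\im Z'>\frac\varepsilon2 1_g\}$, where the $f_j$ are bounded. Cauchy's estimates for $f_j\circ\tau$ at $i1_g$ thus bound the $\alpha$-length of $\dd f_j$ at $Z$, independently of $Z$. The $\alpha$-length of $\dd\log\det Y$ is constant, since composition with $\tau$ changes the function $\log\det\im(\cdot)$ by an additive constant. As $F$ and $1/F$ are bounded, $\dd u$ has bounded length. Finally,
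\[
r\alpha'\le\frac{\ddc F}{F}=\frac{i}{2\pi F}\sum_j\dd f_j\wedge\dd\bar f_j ,
\]
and the right-hand side is at most a constant multiple of $\alpha$.
\end{proof}

\subsection{Truncation}
Fix a smooth convex function $\chi\colon\R\to\R$ with $\chi(x)=0$ for $x\le-1$ and $\chi(x)=x$ for $x\ge1$. Then $0\le\chi'\le1$ and $\max(x,0)\le\chi(x)\le\max(x,1)$. For $t\ge1$, put
\[
u_t=\chi(u+t)-t,\qquad\alpha_t=\alpha'+\ddc u_t .
\]
The function $u_t$ is smooth and bounded, and it equals $u$ on $\{u>1-t\}$. Moreover,
\begin{equation}\label{eq:sandwich}
u\le u_t\le\max(u,1-t)\qquad\text{and}\qquad|u_t|\le|u|.
\end{equation}
Evaluating $\chi'$ and $\chi''$ at $u+t$, we have
\[
\alpha_t=\chi'\,\alpha+(1-\chi')\,\alpha'+\chi''\,\dd u\wedge\dc u .
\]
By Lemma~\ref{lem:cauchy}~(iii), there is therefore a constant $C'$, independent of $t$, such that
\begin{equation}\label{eq:dom}
0\le\alpha_t\le C'\alpha .
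\end{equation}

\begin{proposition}\label{prop:base}
The bundle $\ow$ has finite energy with respect to $\ow'$, and $I_{\alpha'}(u_t)\to I_{\alpha'}(u)$.
\end{proposition}
\begin{proof}
Condition~(i) of Definition~\ref{def:fe} holds by Lemma~\ref{lem:cauchy}~(i) and because $\alpha\ge0$. The form $\dc u_t$ is supported in the compact set $\{u\ge-t-1\}$, so Stokes' theorem gives $\int_A\alpha_t^n=\int_A(\alpha')^n$. As $t\to\infty$, we have $u_t\to u$ and $\alpha_t\to\alpha$ pointwise. By~\eqref{eq:sandwich}, \eqref{eq:dom}, and Lemma~\ref{lem:cauchy}, dominated convergence applies, with a multiple of $(1+|u|)\,\alpha^n$ as majorant. It yields
\[
\int_A\alpha^n=\int_A(\alpha')^n\qquad\text{and}\qquad
\lim_{t\to\infty}I_{\alpha'}(u_t)=\sum_{j=0}^{n}\int_Au\,\alpha^j\wedge(\alpha')^{n-j}\in\R .
\]
The last limit is $I_{\alpha'}(u)$ by Lemma~\ref{lem:limit}. This proves conditions~(ii) and~(iii).
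\end{proof}

\section{The self-intersection of the line bundle of Siegel--Jacobi forms}\label{sec:main}

\subsection{Integration along the fibers}
By \cite[Theorems~6.1.1 and~6.1.3]{YZ}, the relatively ample line bundle $\sL$ extends to a nef adelic line bundle $\oL$, integrable on $\sB$, for which the rigidified isomorphism
\begin{equation}\label{eq:cube}
[2]^{*}\oL\cong4\,\oL
\end{equation}
is an isometry. The fiber of $B=\sB(\C)$ over $Z$ is $\C^g/(\Z^gZ+\Z^g)$, and we take a row vector $W$ as its coordinate. Local sections of $\sL$ are functions $f(Z,W)$ that transform like Jacobi forms of weight~$0$ and index~$1$. The metric of $\oL$ is the classical one,
\[
\|f\|^2=|f|^2\exp(-4\pi\psi),\qquad\psi=(\im W)\,Y^{-1}(\im W)^{t}.
\]
Indeed, $\psi$ is quadratic in $W$, so this metric is compatible with~\eqref{eq:cube}. The logarithm $h$ of the ratio of two compatible continuous metrics satisfies $h\circ[2]=4h$, and hence vanishes on every compact fiber. Let $\beta=4\pi\,\ddc\psi$ be the curvature of $\oL$.

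\begin{lemma}\label{lem:fiber}
The form $\beta$ is semipositive. If $\gamma\ge0$ is a smooth $(1,1)$-form on $A$ and $h\in L^1(\gamma^n)$, then
\[
\int_B\pi^{*}h\;(k\,\pi^{*}\gamma+m\beta)^{d}=\kappa_0\int_Ah\,\gamma^{n},
\qquad\text{where}\quad\kappa_0=\frac{d!}{n!}\,k^nm^g\,2^g .
\]
\end{lemma}
\begin{proof}
Put $a=(\im W)Y^{-1}$ and $\eta=\dd W-a\,\dd Z$. Then $\partial a=\frac1{2i}\eta Y^{-1}$ and $\bar\partial\psi=\frac i2(2a\,\dd\overline W^{t}-a\,\dd\overline Z\,a^{t})$, whence
\[
\beta=2i\,\partial\bar\partial\psi=i\,\eta Y^{-1}\wedge\bar\eta^{\,t}.
\]
Thus $\beta\ge0$, and $\beta^{g+1}=0$ because $\eta$ has only $g$ components. On a fiber $B_Z$ we have $\eta=\dd W$, and the period lattice has covolume $\det Y$. Therefore
\begin{equation}\label{eq:deg}
\deg_{\sL}(B_Z)=\int_{B_Z}\beta^g=2^gg!.
\end{equation}
Since also $\gamma^{n+1}=0$, the binomial formula reduces to
\[
(k\,\pi^{*}\gamma+m\beta)^d=\binom dg k^nm^g\,\pi^{*}\gamma^n\wedge\beta^g .
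\]
This form is non-negative and $\pi$ is a proper submersion. The lemma follows from~\eqref{eq:deg} and Tonelli's theorem, applied to the positive and negative parts of $h$.
\end{proof}

\subsection{The arithmetic self-intersection number}
Let $k,m\ge0$ be integers, and let $\kappa$ be as in~\eqref{eq:main}. The reference bundle $\oJ'_{k,m}=k\,\pi^{*}\ow'+m\,\oL$ is nef, with curvature $\theta=k\,\pi^{*}\alpha'+m\beta$, and
\[
\oJ_{k,m}=\oJ'_{k,m}(v),\qquad\text{where}\quad v=k\,\pi^{*}u .
\]

\begin{theorem}[Burgos Gil--Kramer]\label{thm:finite}
The bundle $\oJ_{k,m}$ has finite energy with respect to $\oJ'_{k,m}$. In particular, $\oJ_{k,m}^{\,d+1}$ is a well-defined real number.
\end{theorem}
\begin{proof}
The function $v$ is bounded above, and $\theta+\ddc v=k\,\pi^{*}\alpha+m\beta\ge0$. It has relative full mass, because Lemma~\ref{lem:fiber} and Proposition~\ref{prop:base} give
\[
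\int_B(\theta+\ddc v)^d=\kappa_0\int_A\alpha^n=\kappa_0\int_A(\alpha')^n=\int_B\theta^d .
\]
The functions $v_t=k\,\pi^{*}u_t$ are bounded, and they are $\theta$-plurisubharmonic by~\eqref{eq:dom}. We apply~\eqref{eq:segment} on $B$, then Lemma~\ref{lem:fiber} with $h=ku_t$ and $\gamma=(1-s)\alpha'+s\alpha_t$, and then~\eqref{eq:segment} on $A$. This gives
\[
I_\theta(v_t)=(d+1)\,k\kappa_0\int_0^1\bigg(\int_Au_t\,(\alpha'+s\,\ddc u_t)^n\bigg)\dd s
=\frac{d+1}{n+1}\,k\kappa_0\,I_{\alpha'}(u_t)=\kappa\,I_{\alpha'}(u_t).
\]
By~\eqref{eq:sandwich}, Lemma~\ref{lem:limit} applies to the functions $v_t$. Letting $t\to\infty$, we find
\begin{equation}\label{eq:energies}
I_\theta(v)=\kappa\,I_{\alpha'}(u),
\end{equation}
which is finite by Proposition~\ref{prop:base}.
\end{proof}

\begin{theorem}[Burgos Gil--Kramer]\label{thm:formula}
For all $g\ge1$, $N\ge3$, and $k,m\ge0$, we have
\[
\oJ_{k,m}^{\,d+1}=\frac{(d+1)!}{(n+1)!}\,k^{n+1}m^g\,2^g\;\ow^{\,n+1}.
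\]
\end{theorem}
\begin{proof}
Consider the Yuan--Zhang intersection numbers $a_j=(\pi^{*}\ow')^{d+1-j}\cdot\oL^{\,j}$. The morphism $[2]$ is finite and flat of degree $4^g$, and $\pi\circ[2]=\pi$. Hence~\eqref{eq:proj} and~\eqref{eq:cube} give $4^ja_j=4^ga_j$, so that $a_j=0$ for $j\ne g$. Formula~\eqref{eq:proj} for $\pi$, together with~\eqref{eq:deg}, gives $a_g=2^gg!\,(\ow')^{n+1}$. Therefore
\[
(\oJ'_{k,m})^{d+1}=\binom{d+1}{g}k^{n+1}m^g\,a_g=\kappa\,(\ow')^{n+1}.
\]
Adding~\eqref{eq:energies} and using the definition~\eqref{eq:def} on $\sB$ and on $\sA$, we conclude that
\[
\oJ_{k,m}^{\,d+1}=\kappa\big((\ow')^{n+1}+I_{\alpha'}(u)\big)=\kappa\,\ow^{\,n+1}.\qedhere
\]
\end{proof}

\section{Complements}\label{sec:compl}

The main theorem is now proved. We derive the two remaining principal results of~\cite{BK} from a single lemma.

\subsection{Compatibility with the Yuan--Zhang product}
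We return to the setting of Section~\ref{sec:review}. Let $\oD=(\mathcal D,g_D)$ be an arithmetic boundary divisor, that is, an effective divisor on a projective model with support the complement of $\caU$, together with a strictly positive Green function. If $(0,f)$ is an adelic divisor, then $f$ is continuous on $U$ and $f=o(g_D)$ at the boundary \cite[\S~3.6]{YZ}. Green functions are understood to be invariant under complex conjugation.

For $f=1$, the next lemma goes back to \cite[Lemma~5.4.4]{YZ}, as does the idea of bounding a local integral by a global intersection number. See also~\cite{Gu} and \cite[\S~5]{So}.

\begin{lemma}\label{lem:integral}
Let $\oM_1,\dots,\oM_e$ be nef, let $\mu$ be the product of their curvatures, and let $(0,f)$ be an integrable adelic divisor. Then $f\in L^1(\mu)$ and $(0,f)\cdot\oM_1\cdots\oM_e=\int_Uf\,\mu$.
\end{lemma}
\begin{proof}
Let $\Lambda$ denote intersection with $\oM_1\cdots\oM_e$. By nefness, $\Lambda$ is non-negative on effective integrable divisors. For $h\in C_c^\infty(U)$ we have $\Lambda(0,h)=\int h\,\mu$. Indeed, this holds on projective models, and it passes to the limit because Bedford--Taylor products are continuous under locally uniform convergence of potentials. Taking the supremum over $0\le h\le g_D$ gives $\int g_D\,\mu\le\Lambda(\oD)$.

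Given $\varepsilon>0$, there is $h\in C_c^\infty(U)$ with $|f-h|\le\varepsilon g_D$, since $f=o(g_D)$. Thus $f\in L^1(\mu)$, and both $|\Lambda(0,f-h)|$ and $|\int(f-h)\,\mu|$ are at most $\varepsilon\Lambda(\oD)$. Letting $\varepsilon\to0$ proves the lemma.
\end{proof}

\begin{theorem}[{\cite[\S~4.1]{BK}}]
For $j=0,\dots,e$, let $\oM_j$ and $\oM_j(v_j)$ be nef, with $v_j$ bounded above. Then each $v_j$ has relative full mass, $I(\bv)$ is finite, and the Yuan--Zhang products satisfy
\[
\oM_0(v_0)\cdots\oM_e(v_e)-\oM_0\cdots\oM_e=I(\bv).
\]
\end{theorem}
\begin{proof}
Changing one factor at a time and using Lemma~\ref{lem:integral}, we see that the left-hand side equals $\sum_j\int v_j\,\mu_j(\bv)$, and that $v_i\in L^1(\mu_j(\bv))$ for all $i,j$.

The divisor $(0,1)$ is nef with curvature zero. By Lemma~\ref{lem:integral}, the product of $(0,v_i)\cdot(0,1)$ with any $e-1$ nef bundles therefore vanishes. Applying the lemma with $f=1$, we deduce that the total mass of a product of $e$ curvatures of nef bundles does not change when a factor $\theta_i$ is replaced by $\theta_i+\ddc v_i$. This gives relative full mass. It also shows that $\mu_j(\bv)$ has the same mass as $\mu_j(0)$. By~\eqref{eq:ibp} with $a=1$, so does $\mu_j(\bv_t)$, where $\bv_t=\max(\bv,-t)$.

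The measures $\mu_j(\bv_t)$ and $\mu_j(\bv)$ agree on the open set $\Omega_t=\{\min_iv_i>-t\}$, so they give the same mass to its complement. For large $t$, it follows that
\[
\bigg|\int_U\max(v_j,-t)\,\mu_j(\bv_t)-\int_{\Omega_t}v_j\,\mu_j(\bv)\bigg|
\le t\int_{U\setminus\Omega_t}\mu_j(\bv)\le\int_{U\setminus\Omega_t}\sum_i|v_i|\;\mu_j(\bv).
\]
The right-hand side tends to zero, so Lemma~\ref{lem:limit} gives $I(\bv)=\sum_j\int v_j\,\mu_j(\bv)$.
\end{proof}

\subsection{Non-integrability of the Hodge bundle}
For $g=1$, the $j$-invariant identifies $\sA_1^{*}$ with $\PP^1_\Z$ and the coarse moduli space with $\mathbb A^1_\Z$. The $\Q$-line bundles $\ow$ and $\ow'$ and the function $u$ descend to the latter.

\begin{theorem}[{\cite[\S~5.5]{BK}}]
The bundle $\ow$ is not integrable on any non-empty open subset of $\mathbb A^1_\Z$.
\end{theorem}
\begin{proof}
Otherwise $(0,u)$ is integrable. For $t\ge0$, consider the arithmetic divisors
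\[
\oE_t=\big([\infty],\,\chi(\log|j|^2-t)\big)
\]
on $\PP^1_\Z$. Since $0\le\oE_t\le\oE_0$, we have $0\le\oM\cdot\oE_t\le\oM\cdot\oE_0$ for every nef $\oM$. Hence $(0,u)\cdot\oE_t$ is bounded in $t$.

The divisor $\oE_t+(0,t)$ is nef, because its Green function is subharmonic on $\C$ and at least $\max(\log|j|^2,0)$. Its curvature is a smooth probability measure $\nu_t$ supported where $t-1\le\log|j|^2\le t+1$. The divisor $(0,t)$ is nef with curvature zero. Lemma~\ref{lem:integral} thus gives $(0,u)\cdot\oE_t=\int u\,\nu_t$. This tends to $-\infty$ by~\eqref{eq:u}, a contradiction.
\end{proof}

\end{document}
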